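\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title{Maximum Spectral Radius of $\{0,1\}$-Tensors\\ by Rank-One Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bai and Lu showed that an $r$-order $\{0,1\}$-tensor with $e$ ones has spectral radius at most $e^{(r-1)/r}$. They used a stability theorem to describe the maximum tensors when $e=k^r+l$, $-r-1\le l\le r$, and $k$ is large. We give a short, self-contained treatment of these results. One application of Bernoulli's inequality yields the bound and its equality case, and an averaging step turns it into a stability theorem valid for every $\{0,1\}$-tensor. The maximum tensors are then read off from the eigenvalue equations. This recovers the description of Bai and Lu except for $-r\le l\le -3$, where their statement is false and we prove the correct one.
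\end{abstract}

\section{Introduction}

In 1985, Brualdi and Hoffman \cite{BH} asked how large the spectral radius of a $\{0,1\}$-matrix with $e$ ones can be, and answered the question for $e=k^2$ and $e=k^2+1$. Friedland \cite{Fr} and Snellman \cite{Sn} treated further values of $e$ near a square. Bai and Lu \cite{BL} carried the problem over to tensors. The purpose of this paper is to simplify their proofs. All references to statements in \cite{BL} are to the arXiv version of January 2018.

Throughout, $r\ge3$ is fixed and $m=r-1$. Let $A=(a_\alpha)$, $\alpha\in[n]^r$, be a tensor of order $r$ and dimension $n$. We write a position as $\alpha=(i,\beta)$, with {\em head} $i\in[n]$ and {\em tail} $\beta\in[n]^m$. For a vector $\mathbf x$ and a tuple $\beta=(j_1,\ldots,j_s)$, put $x_\beta=x_{j_1}\cdots x_{j_s}$. A number $\lambda\in\mathbb C$ is an {\em eigenvalue} of $A$, with {\em eigenvector} $\mathbf x\ne\mathbf 0$, if
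$$(A\mathbf x^m)_i:=\sum_{\beta\in[n]^m}a_{i\beta}x_\beta=\lambda x_i^m\qquad\text{for all }i\in[n].$$
The {\em spectral radius} $\rho(A)$ is the maximum of $|\lambda|$ over all eigenvalues. We need only one fact from the spectral theory of tensors.

\begin{theorem}[Perron--Frobenius theorem; Yang and Yang \cite{YY}]\label{pf}
If $A$ is nonnegative, then $\rho(A)$ is an eigenvalue with a nonnegative eigenvector.
\end{theorem}

We call such an eigenvector a {\em Perron vector}. Let ${\cal T}^r_e$ be the set of $r$-order $\{0,1\}$-tensors, of any dimension, with exactly $e\ge1$ ones. Two tensors are {\em equivalent} if they are related by relabeling the vertices $1,\ldots,n$, permuting the $m$ places of the tail, and adding or deleting vertices that occur in no position of a one. These operations preserve $\rho$, and ${\cal T}^r_e$ has finitely many equivalence classes. Its members of largest spectral radius are the {\em maximum tensors}.

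For $L\subseteq[n]$, let $J_L$ be the $\{0,1\}$-tensor whose ones fill $L^r$, and let $J_k^r=J_{[k]}$. The first theorem is the bound of Bai and Lu.

\begin{theorem}\label{bound}
Every $A\in{\cal T}^r_e$ satisfies $\rho(A)\le e^{(r-1)/r}$. Equality holds exactly when $e=k^r$ for an integer $k$ and $A$ is equivalent to $J_k^r$.
\end{theorem}

The second theorem lists the maximum tensors for $e$ near $k^r$. It involves two ways of placing $l$ zeros in $J_k^r$.
\begin{itemize}
\item The family ${\cal U}_l$ consists of the tensors with one zero at $a_{kk\cdots k}$ and $l-1$ further zeros, each with head $k$ and with exactly one tail entry different from $k$.
\item For $2\le l\le r+1$, the tensor $V_l$ has its zeros at the first $l$ of the positions
$$a_{kk\cdots k},\quad a_{(k-1)k\cdots k},\quad a_{k(k-1)k\cdots k},\quad\ldots,\quad a_{k\cdots k(k-1)}.$$
\end{itemize}

\begin{theorem}\label{main}
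Let $k$ be sufficiently large in terms of $r$. Up to equivalence, the maximum tensors in ${\cal T}^r_e$ are exactly the following.
\begin{enumerate}
\item For $e=k^r+1$: the tensors formed by $J_k^r$ and one more $1$ at any position outside $[k]^r$. Their spectral radius is $k^{r-1}$.
\item For $e=k^r+l$, $2\le l\le r$: the tensor formed by $J_k^r$ and ones at the first $l$ of the positions
$$a_{(k+1)1\cdots1},\quad a_{1(k+1)1\cdots1},\quad\ldots,\quad a_{1\cdots1(k+1)}.$$
\item For $e=k^r-l$, $1\le l\le r+1$: the members of ${\cal U}_l$ if $2l\le r+2$, and the tensor $V_l$ if $2l>r+2$.
\end{enumerate}
\end{theorem}

Items 1 and 2, and Item 3 for $l\in\{1,2,r+1\}$, are as stated in \cite[Theorem 3]{BL}. For $e=k^r-l$ with $3\le l\le r$, that theorem asserts that one particular member of ${\cal U}_l$ is the unique maximum tensor. {\em This assertion is false, and Item 3 replaces it.} If $2l>r+2$, that tensor is not maximum. If $2l\le r+2$, it is maximum but not unique, because the zeros of a member of ${\cal U}_l$ may involve either two vertices or more than two. See the remark at the end of Section 5.

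The overall plan, stability followed by a local comparison, is that of Bai and Lu. Their proof of the inequality in Theorem \ref{bound}, by H\"older's inequality, is already short. Ours is equally short, and it also bounds the distance from $A$ to a rank-one tensor. This makes the equality case immediate and reduces stability, the hardest step in \cite{BL}, to choosing one column by averaging. For Theorem \ref{main}, a single expansion serves for both added and deleted ones. We need no weak irreducibility, block decomposition, rearrangement of entries, or specially constructed test vectors.

Three ingredients have earlier sources. Our use of Bernoulli's inequality is a variant of the use of Young's inequality in \cite[Section 4]{BL}. Choosing a column with probability proportional to its squared length is a standard device in low-rank approximation \cite{FKV}; see \cite{DHJWZ} for column selection in binary matrices. Expansions around the all-one matrix appear in \cite{Fr,Sn}, and our quantity $Q$ below is the tensor analogue of the number of walks of length two used in \cite{Sn}.

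Section 2 contains three lemmas on tensors close to $J_k^r$. Theorem \ref{bound} is proved in Section 3, stability in Section 4, and Theorem \ref{main} in Section 5. A Taylor expansion needed only when $2l=r+2$ is in the Appendix.

\section{Lemmas on tensors close to $J_k^r$}

The lemmas of this section are needed only for Theorem \ref{main}. Here $k\to\infty$, and implied constants depend only on $r$ and on a fixed integer $K$. We write
$$S=S(A)=\rho(A)^{1/m}.$$

\begin{lemma}\label{near}
Let the $\{0,1\}$-tensor $A$ differ from $J_k^r$ in at most $K$ positions, $N$ of which lie in $[k]^r$. Put $B=A-J_k^r$. For large $k$, any Perron vector of $A$ can be scaled so that
\begin{equation}\label{eig}
S=x_1+\cdots+x_k,\qquad
x_i^m=\begin{cases}1+S^{-m}(B\mathbf x^m)_i&\text{if }i\le k,\\ S^{-m}(B\mathbf x^m)_i&\text{if }i>k.\end{cases}
\end{equation}
Then $x_i=1+O(k^{-m})$ for $i\le k$, $x_i=O(1/k)$ for $i>k$, and
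\begin{equation}\label{first}
S=k-\frac{N}{mk^m}+O(k^{-m-1}).
\end{equation}
\end{lemma}

\begin{proof}
Let $T$ be the set of $i\le k$ that are not the head of a nonzero entry of $B$, so $|T|\ge k-K$. For $\mathbf x\ge0$ and $\sigma=x_1+\cdots+x_k$ we have
\begin{equation}\label{crude}
(A\mathbf x^m)_i\le\sigma^m+K\max_jx_j^m\ \text{ for all }i,\qquad (A\mathbf x^m)_i=\sigma^m\ \text{ for }i\in T.
\end{equation}
Hence, for large $k$, the continuous map $\mathbf x\mapsto\big((A\mathbf x^m)_i^{1/m}/\sigma\big)_i$ sends the box $\{\mathbf x\in[0,2]^n: x_i=1\text{ for }i\in T\}$ into itself. By Brouwer's theorem it has a fixed point, which is an eigenvector with eigenvalue $\sigma^m$. Thus $S\ge k-K$.

Now let $\mathbf x$ be a Perron vector. By \eqref{crude}, $(S^m-K)\max_jx_j^m\le\sigma^m$. So $\sigma>0$, and after scaling to $\sigma=S$ all entries are at most $2$. The eigenvalue equations become \eqref{eig}, which gives the estimates for $x_i$. As $x_i=1$ on $T$, we also get $S=k+O(k^{-m})$.

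For $i\le k$, a zero in $[k]^r$ with head $i$ contributes $-1+O(k^{-m})$ to $(B\mathbf x^m)_i$. A one outside $[k]^r$ with head $i$ contributes $O(1/k)$. Taking $m$th roots in \eqref{eig} and summing over $i\le k$ gives \eqref{first}.
\end{proof}

\begin{lemma}\label{second}
For $i\le k$, let $P_i$ be a sum of $d_i\ge0$ monomials in $x_1,\ldots,x_k$, each with coefficient $1$, nonnegative real exponents, and degree at most $m$. Let $q=\sum d_i\le K$, and let $c_j$ be the total exponent of $x_j$ in all $q$ monomials. If $\mathbf x\in[0,2]^k$ satisfies $x_i^m=1+\varepsilon P_i(\mathbf x)$ for all $i$, then, as $\varepsilon\to0$,
$$\sum_{i=1}^kx_i=k+\frac qm\varepsilon+\frac{Q}{m^2}\varepsilon^2+O(|\varepsilon|^3),\quad\text{where}\quad
Q=\sum_jc_jd_j-\frac{m-1}2\sum_jd_j^2 .$$
\end{lemma}

\begin{proof}
If $d_i=0$, then $x_i=1$. For the at most $K$ other indices,
$$x_i=1+\frac{\varepsilon}{m}P_i-\frac{m-1}{2m^2}\varepsilon^2P_i^2+O(|\varepsilon|^3).$$
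This gives in turn $P_i=d_i+O(|\varepsilon|)$, then $x_i=1+d_i\varepsilon/m+O(\varepsilon^2)$, and then $\sum P_i=q+(\varepsilon/m)\sum c_jd_j+O(\varepsilon^2)$. Now sum the displayed formula over $i$.
\end{proof}

In our applications $\varepsilon$ depends on $S$. The next lemma shows that this does not affect comparisons.

\begin{lemma}\label{compare}
Let $\varepsilon(s)$ be a fixed nonzero multiple of a negative power of $s$. Let $f,g$ be fixed polynomials with $f(z)-g(z)=\gamma z^j$. If $S,S'=k+O(1)$ satisfy
$$S=k+f(\varepsilon(S))+o(\varepsilon(k)^j),\qquad S'=k+g(\varepsilon(S'))+o(\varepsilon(k)^j),$$
then $S-S'=(\gamma+o(1))\,\varepsilon(k)^j$.
\end{lemma}

\begin{proof}
The derivative of $g(\varepsilon(s))$ tends to $0$ as $s\to\infty$, and $\varepsilon(S)/\varepsilon(k)\to1$. Subtracting the two equations gives $S-S'=(\gamma+o(1))\varepsilon(k)^j+o(1)(S-S')$.
\end{proof}

\section{A general bound on the spectral radius}

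We use the Euclidean norm and inner product for both vectors and tensors. Let $\mathbf y^{\otimes r}$ be the tensor with entries $y_\alpha$, so that $\langle\mathbf y^{\otimes r},\mathbf z^{\otimes r}\rangle=\langle\mathbf y,\mathbf z\rangle^r$ and $J_L=\mathbf 1_L^{\otimes r}$.

\begin{proof}[Proof of Theorem \ref{bound}]
Scale a Perron vector so that $\sum x_i^r=e^{1/r}$, and put $y_i=x_i^{r/2}$. Then $\|\mathbf y^{\otimes r}\|^2=e=\|A\|^2$. Bernoulli's inequality gives $2(1-t^{r/2})\le r(1-t)$ for $t\ge0$, and $\sum a_\alpha x_\alpha=\rho(A)\sum x_i^r$. Therefore
\begin{equation}\label{key}
\|A-\mathbf y^{\otimes r}\|^2=2\sum_{a_\alpha=1}(1-y_\alpha)\le r\sum_{a_\alpha=1}(1-x_\alpha)=r\big(e-e^{1/r}\rho(A)\big).
\end{equation}
The left side is nonnegative, which proves the bound. If $\rho(A)=e^{(r-1)/r}$, then $A=\mathbf y^{\otimes r}$. The diagonal entries show that each $y_i$ is $0$ or $1$, so $A=J_L$ for some $L$. Conversely, $J_L$ has the eigenvector $\mathbf 1_L$ with eigenvalue $|L|^{r-1}$.
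\end{proof}

\section{Stability results}

\begin{theorem}\label{stab}
For every $A\in{\cal T}^r_e$ there is a set $L$, possibly empty, such that $A$ and $J_L$ differ in at most $8r(r+1)\big(e-e^{1/r}\rho(A)\big)$ positions.
\end{theorem}

\begin{proof}
Take $\mathbf y$ as in \eqref{key} and put $D=\|A-\mathbf y^{\otimes r}\|^2$. For a tail $\beta$, let $L_\beta=\{i:a_{i\beta}=1\}$. When $L_\beta\neq\emptyset$, let $\theta_\beta$ be the angle between $\mathbf 1_{L_\beta}$ and $\mathbf y$. Then
$$D=\sum_\beta\|\mathbf 1_{L_\beta}-y_\beta\mathbf y\|^2\ge\sum_{L_\beta\ne\emptyset}|L_\beta|\sin^2\theta_\beta .$$
Since $\sum|L_\beta|=e$, some nonempty $L=L_\beta$ has an angle $\theta$ with $e\sin^2\theta\le D$. Let $cJ_L$ be the orthogonal projection of $\mathbf y^{\otimes r}$ onto the line spanned by $J_L$. The angle between $\mathbf y^{\otimes r}$ and $J_L$ has cosine $\cos^r\theta$, so
$$\|\mathbf y^{\otimes r}-cJ_L\|^2=e(1-\cos^{2r}\theta)\le re\sin^2\theta\le rD .$$
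Hence $\|A-cJ_L\|^2\le2(r+1)D$. Round $c$ to a nearest element of $\{0,1\}$. This at most doubles the absolute value of each entry of $A-cJ_L$, so $A$ differs from $J_L$ or from $J_\emptyset$ in at most $8(r+1)D$ positions. Now apply \eqref{key}.
\end{proof}

\begin{corollary}\label{cor}
Let $e=k^r+l$ with $|l|=o(k^{r-1})$, and let $A\in{\cal T}^r_e$ satisfy $\rho(A)\ge k^{r-1}-O(|l|/k)$. Then $A$ differs in $O(|l|)$ positions from some $J_L$ with $|L|=k$.
\end{corollary}

\begin{proof}
Since $e^{(r-1)/r}=k^{r-1}+O(|l|/k)$, the bound in Theorem \ref{stab} is $O(|l|)$. Counting ones gives $|L|^r=k^r+o(k^{r-1})$, which forces $|L|=k$.
\end{proof}

This contains the stability theorem of \cite[Section 4]{BL}, which requires $|l|=o(k^{(2r-2)/(r^2-r+2)})$ and a condition on a diagonal entry.

\begin{corollary}\label{reduce}
Fix an integer $l$ and let $k$ be large. After relabeling, a maximum tensor with $k^r+l$ ones arises from $J_k^r$ by only adding ones if $l\ge0$, and by only deleting ones if $l<0$.
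\end{corollary}

\begin{proof}
Let $A$ be maximum. Let $A_0$ be any tensor obtained from $J_k^r$ by adding $l$ ones or deleting $-l$ ones, according to the sign of $l$. By \eqref{first}, $\rho(A)\ge\rho(A_0)\ge k^{r-1}-O(|l|/k)$. By Corollary \ref{cor}, we may assume that $A$ differs from $J_k^r$ in $O(1)$ positions. Then \eqref{first} shows that $A$ has no more zeros in $[k]^r$ than $A_0$ has, namely $\max(0,-l)$. Counting ones finishes the proof.
\end{proof}

\section{Maximum tensors with $k^r\pm l$ ones}

By Corollary \ref{reduce}, it suffices to compare the tensors obtained from $J_k^r$ by adding $l$ ones (Items 1 and 2) or by deleting $l$ ones (Item 3). Perron vectors are scaled as in Lemma \ref{near}. The quantities $W$ and $Q$ below range over finite sets independent of $k$, so a strict inequality between two of their values outweighs the error terms when $k$ is large.

\begin{proof}[Proof of Theorem \ref{main}, Item 1]
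If the added one has head greater than $k$, then $(B\mathbf x^m)_i=0$ for all $i\le k$. Otherwise \eqref{eig} gives $x_j=0$ for all $j>k$. The tail of the added one contains such a $j$, so again $(B\mathbf x^m)_i=0$. In both cases $x_1=\cdots=x_k=1$ and $S=k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, Item 2]
For $j>k$, consider the added ones in which $j$ occurs exactly once and all other indices lie in $[k]$. Let $p_j$ of them have $j$ as the head, and let $q_j$ have $j$ in the tail. Put $p=\sum p_j$ and $q=\sum q_j$, so that $p+q\le l\le m+1$. Lemma \ref{near} gives $x_j=(p_j^{1/m}+o(1))/k$ for $j>k$. Substituting this into the equations \eqref{eig} for $i\le k$, we get
$$S=k+\frac{W+o(1)}{mk^r},\qquad W=\sum_{j>k}q_jp_j^{1/m}.$$
The tensor in the statement has $W=l-1$, so a maximum tensor has $W\ge l-1>0$. If $p\ge2$, then $q<m$ and
$$W\le qp^{1/m}\le q+\frac qm(p-1)<q+p-1\le l-1.$$
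So a maximum tensor has $p_v=1$ and $q_v=q=l-1$ for some $v>k$. This accounts for all $l$ added ones.

Consider any tensor of this form, and let $(v,\beta)$ be its one with head $v$. Then $x_v=x_\beta^{1/m}/S$. After this substitution, the equations \eqref{eig} for $i\le k$ are those of Lemma \ref{second}, with $\varepsilon=S^{-r}$ and with $q$ monomials of degree $\mu=m-1+1/m$. By Lemma \ref{compare}, a maximum tensor maximizes $Q$ among tensors of this form. With $\Delta=\max d_i\le q$, we have
$$Q\le q\mu\Delta-\frac{m-1}2\Delta^2\le q^2\mu-\frac{m-1}2q^2,$$
since $\mu>m-1$ makes the middle expression strictly increasing on $0\le\Delta\le q$. Equality holds throughout exactly when $d_u=q$ and $c_u=q\mu$ for some $u\le k$. This says that every index other than $v$ in the added ones equals $u$. All such tensors are equivalent to the one in the statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, Item 3]
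Now \eqref{eig} is the system of Lemma \ref{second} with $\varepsilon=-S^{-m}$ and $q=l$, where $d_i$ is the number of zeros with head $i$. By Lemma \ref{compare}, a maximum tensor maximizes $Q$, or equivalently $R=Q-\frac{m-1}{2}l^2$.

Relabel so that $d_k\ge d_{k-1}\ge\cdots$. Put $\Delta=d_k$, $\delta=d_{k-1}$ and $s=l-\Delta$, and let $h$ be the number of nonzero $d_i$. Give a tail $(j_1,\ldots,j_m)$ the {\em weight} $d_{j_1}+\cdots+d_{j_m}$. Then $\sum c_jd_j$ is the total weight of the tails of the zeros. The tail $(k,\ldots,k)$ has weight $m\Delta$ and occurs at most $h$ times. Every other tail has weight at most $(m-1)\Delta+\delta$. Thus
\begin{equation}\label{weight}
\sum_j c_jd_j\le l\big((m-1)\Delta+\delta\big)+h(\Delta-\delta).
\end{equation}
Together with $\sum d_j^2\ge\Delta^2+s$, this gives
\begin{equation}\label{R}
R\le l\delta+h(\Delta-\delta)-\frac{m-1}2s(s+1).
\end{equation}

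If $s=0$, then $\delta=0$ and $h=1$, so $R\le l$. Equality means equality in \eqref{weight}, that is, $A\in{\cal U}_l$.

If $s\ge1$, then $1\le\delta\le s$ and $h\le s-\delta+2$. Hence
$$l\delta+h(\Delta-\delta)\le(s+2)\Delta+\delta(\delta-2)\le(s+2)(l-s)+s(s-2),$$
and \eqref{R} yields
$$R\le F(s):=2l+s(l-4)-\frac{m-1}2s(s+1).$$
Since $l\le m+2$, we have $F(s+1)-F(s)=l-4-(m-1)(s+1)<0$. So $R\le F(1)=3l-r-2$. For $l\ge3$, equality holds exactly when $s=1$ and \eqref{weight} is tight. As then $\Delta>\delta=1$, this means that $(k,k,\ldots,k)$ and $(k-1,k,\ldots,k)$ are zeros, and that each of the other $l-2$ zeros has head $k$ and a tail consisting of one $k-1$ and $m-1$ copies of $k$. These tensors are equivalent to $V_l$.

All members of ${\cal U}_l$ have the same spectral radius. Indeed, a Perron vector of one member has $x_1=\cdots=x_{k-1}=1$, so it is an eigenvector of every other member, with the same eigenvalue.

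Comparing $l$ with $3l-r-2$ now settles the cases $2l<r+2$ and $2l>r+2$; note that $2l\ge r+2$ implies $l\ge3$. If $2l=r+2$, the only candidates are ${\cal U}_l$ and $V_l$, and Lemma \ref{tie} below decides between them.
\end{proof}

\begin{lemma}\label{tie}
If $2l=r+2$, $U\in{\cal U}_l$, and $k$ is large, then $\rho(U)>\rho(V_l)$.
\end{lemma}

The proof takes the same expansion one term further and is given in the Appendix.

\medskip
\noindent\textbf{Remark:} Let $r=l=3$. The tensor proposed in \cite{BL} has zeros at $a_{kkk}$, $a_{k(k-1)k}$, $a_{kk(k-1)}$, and $Q=15/2$. The tensor $V_3$ has zeros at $a_{kkk}$, $a_{(k-1)kk}$, $a_{k(k-1)k}$, and $Q=17/2$. By Lemmas \ref{second} and \ref{compare}, the spectral radius of $V_3$ is larger by $(\frac12+o(1))k^{-3}$. The discrepancy comes from the last proof in the appendix of \cite{BL}. There a term $y_k^{r-1}$ occurs in the inequality that is needed, but is missing from the inequality that is verified.

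\section{Appendix}

\begin{proof}[Proof of Lemma \ref{tie}]
Put $p=l-2\ge1$, so that $m=2p+1$. For each of the two tensors, let $\tau=1/(mS^m)$.

For $U$, write $y=x_k$. By \eqref{eig}, $S=k+(y-1)$ and
$$y^m=1-m\tau\big(y^m+(p+1)y^{m-1}\big).$$
For $V_l$, write $a=x_k$, $b=x_{k-1}$ and $w=b/a$. Then $S=k+(a+b-2)$ and
$$a^m=1-m\tau(a^m+pa^{m-1}b),\qquad b^m=1-m\tau a^m,$$
whence $w^m=1+mp\tau w$. Thus each $z\in\{y,a,b\}$ equals $(1+mX_z)^{-1/m}$, where
$$X_y=\tau\big(1+(p+1)/y\big),\qquad X_a=\tau(1+pw),\qquad X_b=\frac{\tau}{1+mp\tau w}.$$
Starting from $y,w=1+O(\tau)$ and using $(1+mX)^{1/m}=1+X-pX^2+O(X^3)$ twice, we find
$$1/y=1+l\tau+l(1-p-p^2)\tau^2+O(\tau^3),\qquad w=1+p\tau+p^2(1-p)\tau^2+O(\tau^3).$$
Hence, up to $O(\tau^4)$,
\begin{align*}
X_y&=(p+2)\tau+(p+1)(p+2)\tau^2+(p+1)(p+2)(1-p-p^2)\tau^3,\\
X_a&=(p+1)\tau+p^2\tau^2+p^3(1-p)\tau^3,\\
X_b&=\tau-p(2p+1)\tau^2+2p^3(2p+1)\tau^3 .
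\end{align*}
Regard these as polynomials in a common variable $\tau$. Modulo $\tau^4$,
\begin{align*}
X_y-X_a-X_b&=2(p+1)^2\tau^2-(p+1)(4p^3+3p^2+p-2)\tau^3,\\
X_y^2-X_a^2-X_b^2&=2(p+1)\tau^2+(12p^2+18p+8)\tau^3,\\
X_y^3-X_a^3-X_b^3&=3(p+1)(p+2)\tau^3 .
\end{align*}
Let $f$ and $g$ be the expansions of $y-1$ and $a+b-2$ through order $\tau^3$. Since
$$(1+mX)^{-1/m}=1-X+(p+1)X^2-\tfrac13(p+1)(4p+3)X^3+O(X^4),$$
the three identities give $f(\tau)-g(\tau)=2p(p+1)\tau^3$. By Lemma \ref{compare}, $S(U)>S(V_l)$ for large $k$.
\end{proof}

\end{document}
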